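\documentclass[12pt,reqno,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ka}{{\kappa}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Discrete Painlev\'e equations from arbitrary pencils of quadrics in $\bbP^3$:\\ the elliptic case and Lax pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} Alonso, Suris and Wei realized discrete Painlev\'e equations as autonomous maps that move across a pencil of quadrics in $\bbP^3$. Their construction covers twelve of the thirteen projective types of pencils. The generic type and the isomonodromic meaning of the construction were left open. We solve both problems. For a pencil of any type, we take as deformation maps the central projections from two points of the base curve, and we prove singularity confinement without distinguishing cases. The generic pencil gives the elliptic Painlev\'e equation. For this pencil we also prove that a single deformation map, as required in the original scheme, cannot exist unless the step is a torsion point of order $1$, $2$, $3$ or $5$. Finally, for all thirteen types we obtain a $2\times2$ Lax pair from determinantal representations of the second pencil of quadrics.

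\section{Introduction}

In Sakai's theory \cite{Sakai,KNY}, a discrete Painlev\'e equation is a sequence of isomorphisms between eight-point blow-ups of $\bbP^1\times\bbP^1$. Alonso, Suris and Wei \cite{ASW1} and Alonso and Suris \cite{AS} replaced this sequence by one map in dimension three. It is built from the following data.
\begin{itemize}
\item Two pencils of quadrics $\{Q_\lambda\}$ and $\{P_\mu\}$ with a common member. The first has one of thirteen projective types. We denote its base curve by $E$.
\item The 3D QRT involutions $i_1,i_2$ of \cite{ASW}. They exchange the two points in which a generator of $Q_\lambda$ meets $P_\mu$.
\item A Painlev\'e deformation map $L$. It sends each $Q_\lambda$ to another quadric of the pencil, by a translation on the Riemann surface of $\sqrt{\Delta(\lambda)}$, where $\Delta$ is the characteristic polynomial of the pencil.
\end{itemize}
The Painlev\'e map is then conjugate to $L\circ i_1\circ L\circ i_2$. Theorem 1 of \cite{AS} gives a formula for $L$ when $E$ is singular, and the resulting equations are computed there type by type. Two problems are left open in \cite{AS}: to treat the generic type (i), for which $E$ is smooth, and to interpret isomonodromy, in which the pencil $\{P_\mu\}$ was expected to play a role. To our knowledge both have remained open; the later paper \cite{AS2} concerns autonomous maps.

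Our results are the following.
\begin{itemize}
\item For every pencil and every point $p\in E$, the central projection $L_p$ from $p$ is a deformation map. There is a companion point $p'\in E$ such that $L_{p'}\circ i_1\circ L_p\circ i_2$ is conjugate to one universal recurrence, independent of $p$ (Theorem \ref{th L}). If $p$ is a singular point of $E$, then $p'=p$, and we recover \cite[Theorem 1]{AS}.
\item The singularities of this recurrence are confined exactly as those of the QRT map (Theorem \ref{th conf}).
\item For type (i), the recurrence is the elliptic Painlev\'e equation (Theorem \ref{th ell}).
\item For type (i) and a generic step, two different deformation maps are necessary. No single map, of any degree, meets the requirements of \cite{AS} (Theorem \ref{th nogo}).
\item For all types, the recurrence has a Lax pair. The determinant of the Lax matrix is the restriction of $P_\mu$ to $E$ (Theorem \ref{th Lax}).
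\end{itemize}

Neither the elliptic Painlev\'e equation nor the existence of a Lax pair for it is new. The equation is due to Sakai, and the form in which we meet it is that of Noumi, Tsujimoto and Yamada \cite{NTY}. Carstea, Dzhamay and Takenawa \cite{CDT} obtained it by de-autonomizing a QRT map in two dimensions. Lax pairs were given by Yamada \cite{Y}, in \cite{NTY}, and by Ormerod and Rains \cite{OR}. The idea of describing a symmetric difference equation by a matrix on an anticanonical curve, possibly degenerate, is due to Rains \cite{R1,R2}. We use it in Section \ref{sect Lax}, where the linear problem for type (i) is a matrix version of the contiguity relations of \cite{NTY}. What we add is the realization of these objects on an arbitrary pencil of quadrics, and the obstruction to a single deformation map.

Section \ref{sect gen} sets up the scheme. The deformation maps are constructed in Section \ref{sect L}, and confinement is proved in Section \ref{sect conf}. Sections \ref{sect ell} and \ref{sect nogo} deal with type (i), and Section \ref{sect Lax} with isomonodromy.

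\section{General scheme}
\label{sect gen}

Let $Q_\lambda=Q_0-\lambda Q_\infty$ be a pencil containing non-degenerate quadrics, and let $P_\mu=P_0-\mu Q_\infty$. We assume only that, on a general $Q_\lambda$, the curves $Q_\lambda\cap P_\mu$ form a pencil with smooth general member.

The base curve $E=Q_0\cap Q_\infty$ is taken with its scheme structure. It has bidegree $(2,2)$ on every non-degenerate $Q_\lambda$. Hence $h^0(\cO_E)=h^1(\cO_E)=1$, and the dualizing sheaf is trivial. All $P_\mu$ restrict to the same section
$$
U=P_\mu|_E\in H^0(\cO_E(2)).
$$
Its zero scheme $S$ consists of the eight base points $S_1,\ldots,S_8$, some of which may be infinitely near.

\paragraph{The uniformizing variable.}
Away from the degenerate quadrics, a point of the Riemann surface $\mathcal R$ of $\sqrt{\Delta(\lambda)}$ is a quadric $Q_\lambda$ with an ordering of its two rulings. It defines line bundles $\cA=\cO(1,0)|_E$ and $\cB=\cO(0,1)|_E$, with $\cA\cB=\cO_E(1)$. Restriction to $E$ is bijective on sections of $\cO(1,0)$, $\cO(0,1)$ and $\cO(1,1)$. We therefore identify a generator with its equation, a section of $\cA$ or $\cB$ up to a factor. A point of the quadric is a pair $(x,y)\in|\cA|\times|\cB|$, and $xy$ is the tangent plane at this point.

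The bundle $\cA$ determines the point of $\mathcal R$, because the zeros of a general section span a generator, which lies on only one quadric of the pencil. The identity component ${\rm Pic}^0(E)$ of the Picard group is one-dimensional. Thus each component of $\mathcal R$ is identified, up to finitely many points, with a coset of ${\rm Pic}^0(E)$. (If $\Delta$ is a square, there are two components, and we choose one.) Let $t\mapsto\cT_t$ be the exponential map $\bbC\to{\rm Pic}^0(E)$. We label the quadrics as $Q(\nu)=Q_{\lambda(\nu)}$ in such a way that
$$
\cA_\nu=\cA_0\cT_\nu,\qquad \cB_\nu=\cB_0\cT_{-\nu}.
$$
For types (ii)--(vi), the identification extends over the simple roots of $\Delta$, where the quadric is a cone with vertex off $E$. So $\nu$ is the variable of \cite{AS}, up to an affine change.

We fix a step $h=2\delta\in\bbC$. The value of $\nu$ is always general, that is, outside a countable set.

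\paragraph{Congruences.}
For $\alpha,\beta\in\nu+h\mathbb Z$ we have
\begin{equation}\label{van}
H^*(\cB_\beta\cA_\alpha^{-1})=H^*(\cA_\alpha\cB_\beta^{-1})=0.
\end{equation}
Indeed, $\cB_\beta\cA_\alpha^{-1}$ is the restriction of $\cO(-1,1)$ from the quadric $Q(\frac{\alpha+\beta}2)$, and neither $\cO(-1,1)$ nor $\cO(-3,-1)$ has cohomology. The other case is symmetric.

A general $x\in H^0(\cA_\alpha)$ has a zero scheme $D_x\subset E$ of length two. We write $f\equiv g\pmod x$ if $f$ and $g$ agree on $D_x$ up to a non-zero constant factor. In such a congruence, $z$ denotes any section of $\cA_\alpha$ not proportional to $x$. By \eqref{van},
\begin{equation}\label{res}
H^0(\cB_\beta)\to H^0(\cB_\beta|_{D_x})\quad\text{is bijective}.
\end{equation}
So a congruence modulo $x$ determines a generator in $|\cB_\beta|$. The same conventions apply with the two rulings interchanged.

If $P_\mu$ meets the generator $x$ at $(x,y)$ and $(x,\wt y)$, then its restriction to this line is proportional to $y\wt y$. Restricting further to $D_x$, we obtain the QRT involutions in the form
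\begin{equation}\label{QRT}
i_1:\ y\,\wt y\,z^2\equiv U\pmod x,\qquad i_2:\ x\,\wt x\,z^2\equiv U\pmod y.
\end{equation}

\paragraph{3D Painlev\'e maps.}
Put $\Sigma_{\alpha,\beta}=|\cA_\alpha|\times|\cB_\beta|$, so that $Q(\nu)=\Sigma_{\nu,\nu}$. The two linear systems define a map $E\to\Sigma_{\alpha,\beta}$. A deformation map $L:(x,y)\mapsto(\wh x,\wh y)$ sends $Q(\nu)$ birationally to $Q(\nu+h)$. As in \cite{AS}, it is required to factorize into birational maps in two ways:
\begin{equation}\label{fact}
\begin{aligned}
L=L_2\circ R_1&:\quad (x,y)\mapsto(x,\wh y)\mapsto(\wh x,\wh y),\\
L=L_1\circ R_2&:\quad (x,y)\mapsto(\wh x,y)\mapsto(\wh x,\wh y).
\end{aligned}
\end{equation}
The intermediate surfaces are $\Sigma_{\nu,\nu+h}$ and $\Sigma_{\nu+h,\nu}$. In \cite{AS} they are identified with $Q(\nu+\delta)$ by a choice of coordinates.

\begin{definition}
The 3D Painlev\'e map of a pair $L,L'$ of deformation maps is
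$$
\wt F=\wt i_1\circ\wt i_2,\qquad \wt i_1=R_1'\circ i_1\circ L_1,\qquad \wt i_2=R_2\circ i_2\circ L_2'.
$$
\end{definition}
This map is conjugate to $L'\circ i_1\circ L\circ i_2$. For $L'=L$ it is the map of \cite{AS}.

Put $\nu_m=\nu+mh$. Let $\cL_m=\cA_{\nu_m}$ for odd $m$ and $\cL_m=\cB_{\nu_m}$ for even $m$, so that
\begin{equation}\label{Lrec}
\cL_{m-1}\cL_m^2\cL_{m+1}\cong\cO_E(2).
\end{equation}
An orbit $(x_n,y_n)$ of $\wt F$ is a sequence of generators $v_m\in|\cL_m|$, where $v_{2n-1}=x_n$ and $v_{2n}=y_n$.

\section{Construction of the Painlev\'e deformation maps}
\label{sect L}

We write $Q(X,Y)=Q(X+Y)-Q(X)-Q(Y)$ for the polarization of a quadratic form.

\begin{theorem}\label{th L}
Let the pencil $\{Q_\lambda\}$ be of any of the thirteen types. For $p\in E$ and $X\in Q(\nu)$, set
\begin{equation}\label{Lp}
L_p(X)=Q_{\wh\lambda}(p,X)\,X+(\wh\lambda-\lambda)\,Q_\infty(X)\,p,
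\end{equation}
where $\lambda=\lambda(\nu)$ and $\wh\lambda=\lambda(\nu+h)$.
\begin{itemize}
\item[{\rm(a)}] The map $L_p$ sends $Q(\nu)$ birationally to $Q(\nu+h)$ and admits both factorizations \eqref{fact}. It fixes every point of $E$ outside the plane $Q_{\wh\lambda}(p,X)=0$.
\item[{\rm(b)}] There is a point $p'\in E$, independent of $\nu$, such that the 3D Painlev\'e map of the pair $L=L_p$, $L'=L_{p'}$ is given by
\begin{equation}\label{P}
v_{m-1}\,v_{m+1}\,z_m^2\equiv U\pmod{v_m}.
\end{equation}
Here $z_m\in H^0(\cL_m)$ is not proportional to $v_m$. In particular, $\wt F$ does not depend on $p$.
\item[{\rm(c)}] If $p$ is a singular point of $E$, then $p'=p$. Otherwise $p'$ is the smooth point with $\cO_E(p'-p)\cong\cT_h$.
\end{itemize}
\end{theorem}

The point $p'$ comes from the following lemma. For integral curves it is the familiar identification of a curve of arithmetic genus one with its compactified Jacobian. We denote the ideal sheaf of $p$ in $E$ by $\fm_p$.

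\begin{lemma}\label{lem}
For every $p\in E$ there are a point $p'\in E$ and an isomorphism $\gamma:\fm_p\to\fm_{p'}\otimes\cT_h$.
\end{lemma}
{\bf Proof.} A non-empty closed subscheme $Z\subsetneq E$ has $\chi(\cO_Z)\ge1$. This is clear if $Z$ is finite. Otherwise its divisorial part has bidegree $(a,b)\ne(0,0),(2,2)$ with $a,b\le2$, and $\chi(\cO_Z)\ge a+b-ab\ge1$. Since $\chi(\cO_E)=0$, every non-zero proper ideal sheaf has $\chi\le-1$.

Tensoring with $\cT_t$ does not change $\chi$. So $\mathcal F=\fm_p\otimes\cT_{-h}$ has $\chi(\mathcal F)=-1$, and Serre duality gives a non-zero homomorphism $\gamma:\mathcal F\to\cO_E$.

Suppose that $\ker\gamma\ne0$. As $\cO_E$ has no subsheaves of finite support, the kernel is non-zero at the generic point of some component. Comparing lengths, we see that $\gamma$ is not surjective there. Then $\ker\gamma\otimes\cT_h$ and ${\rm im}\,\gamma$ are both non-zero proper ideals, which gives $\chi(\mathcal F)\le-2$, a contradiction.

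Thus $\gamma$ is injective. Its cokernel has finite support, again by comparison of lengths, and has $\chi=1$. So the image of $\gamma$ is the ideal of a point. $\blacksquare$
\medskip

\noindent{\bf Proof of Theorem \ref{th L}.}
(a) For $X\in Q_\lambda$ we have $Q_{\wh\lambda}(X)=(\lambda-\wh\lambda)Q_\infty(X)$. Hence \eqref{Lp} is the second intersection point of the line $pX$ with $Q_{\wh\lambda}$. Both quadrics project birationally from $p$ onto a plane, so $L_p$ is birational. The claim about fixed points is read off from \eqref{Lp}.

Let $\xi_\nu(p)\in|\cA_\nu|$ and $\eta_\nu(p)\in|\cB_\nu|$ be the generators through $p$. The planes containing the line $pX$ form a pencil. Computing it on each of the two quadrics, we get
\begin{equation}\label{span}
\big\langle\, \xi_\nu(p)\,y,\ \eta_\nu(p)\,x\,\big\rangle=\big\langle\,\xi_{\nu+h}(p)\,\wh y,\ \eta_{\nu+h}(p)\,\wh x\,\big\rangle\subset H^0(\cO_E(1)).
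\end{equation}
The components of $E$ on which $\cA_\alpha$ has positive degree do not depend on $\alpha$, and no $\xi_\alpha(p)$ vanishes identically on one of them. So these sections are invertible on $D_x$ and $D_{\wh x}$ for general $X$. Restricting \eqref{span} to these schemes, and arguing likewise for the other ruling, we find
\begin{equation}\label{cong}
\begin{aligned}
\xi_\nu(p)\,y&\equiv\xi_{\nu+h}(p)\,\wh y&&\text{modulo $x$ and modulo $\wh x$},\\
\eta_\nu(p)\,x&\equiv\eta_{\nu+h}(p)\,\wh x&&\text{modulo $y$ and modulo $\wh y$}.
\end{aligned}
\end{equation}
By \eqref{res}, each of these four congruences defines a birational map. They are $R_1$, $L_1$, $R_2$, $L_2$, in this order.

(b) Take $p'$ and $\gamma$ from Lemma \ref{lem}. The section $\xi_\nu(p)$ spans $H^0(\fm_p\cA_\nu)$, and $\eta_\nu(p)$ spans $H^0(\fm_p\cB_\nu)$. Hence $\gamma$ sends them to non-zero multiples of $\xi_{\nu+h}(p')$ and $\eta_{\nu-h}(p')$, respectively. For local sections $a,b$ of $\fm_p$ we have $a\gamma(b)=\gamma(ab)=b\gamma(a)$. Therefore, up to non-zero constant factors,
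\begin{equation}\label{key}
\begin{aligned}
\xi_{\nu-h}(p)\,\xi_{\nu+h}(p')&=\xi_\nu(p)\,\xi_\nu(p'),\\
\eta_{\nu-h}(p')\,\eta_{\nu+h}(p)&=\eta_\nu(p)\,\eta_\nu(p').
\end{aligned}
\end{equation}
Write the three factors of $\wt i_1=R_1'\circ i_1\circ L_1$ as $y_-\mapsto y\mapsto\wt y\mapsto y_+$, with $x\in|\cA_\nu|$ unchanged. By \eqref{cong},
$$
\xi_\nu(p)\,y\equiv\xi_{\nu-h}(p)\,y_-,\qquad \xi_\nu(p')\,\wt y\equiv\xi_{\nu+h}(p')\,y_+\pmod x.
$$
Multiplying and using \eqref{key}, we get $y\wt y\equiv y_-y_+$. Now \eqref{QRT} gives \eqref{P} for odd $m$. The second line of \eqref{key} gives \eqref{P} for even $m$ in the same way.

(c) If $p$ is singular, it is the only point at which $\fm_p$ is not invertible, so $p'=p$. If $p$ is smooth, the lemma says that $\cO_E(-p)\cong\cO_E(-p')\otimes\cT_h$. $\blacksquare$
\medskip

{\bf Remark.} Let $Q_0=X_1X_2-X_3X_4$. If $Q_\infty$ does not involve $X_3$, then $p=[0:0:1:0]$ is a singular point of $E$ and $Q_{\wh\lambda}(p,X)=-X_4$. If $Q_\infty$ does not involve $X_1$, take $p=[1:0:0:0]$, for which $Q_{\wh\lambda}(p,X)=X_2$. In these two cases \eqref{Lp} becomes the two formulas of \cite[Theorem 1]{AS}. So the equations computed in \cite{AS} are all instances of \eqref{P}.

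\section{Singularity confinement}
\label{sect conf}

A projection from a smooth point of $E$ has singularities of its own. We show that none of them survives in $\wt F$.

\begin{theorem}\label{th conf}
The curve $E$ is embedded in $\Sigma_{\nu,\nu\pm h}$ and in $\Sigma_{\nu\pm h,\nu}$. The maps $\wt i_1$, $\wt i_2$ of Theorem \ref{th L} lift to isomorphisms between the blow-ups of these surfaces at the eight points of $S\subset E$. In the standard bases of the Picard lattices, they have the same matrices as $i_1$, $i_2$. In particular, the iterates of $\wt F$ have the same bidegrees as those of the QRT map.
\end{theorem}
{\bf Proof.} It is enough to treat $\wt i_1$. Let $\pi:E\to|\cA_\nu|=\bbP^1$ be the projection. We show that, locally over $\bbP^1$, the map $\wt i_1$ is isomorphic to $i_1$.

For $\beta\in\{\nu,\nu\pm h\}$, the sheaf $\pi_*\cB_\beta\otimes\cO(-1)$ has no cohomology, by \eqref{van} and the Leray spectral sequence. Hence $\pi_*\cB_\beta=H^0(\cB_\beta)\otimes\cO$. Thus $\Sigma_{\nu,\beta}$ is the projectivization of $\pi_*\cB_\beta$, and $E$ maps to it by evaluation of sections.

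Every $x_0\in\bbP^1$ has a neighbourhood $V$ such that $\cT_{-h}$ is trivial on $\pi^{-1}(V)$. Indeed, the fibre over $x_0$ is a finite scheme or a line. On it, $\cT_{-h}$ is trivial and has no $H^1$, so $R^1\pi_*\cT_{-h}$ vanishes near $x_0$. The kernel of the restriction to the fibre is, near the fibre, a quotient of $\cT_{-h}$, so its $R^1\pi_*$ vanishes too. A trivializing section on the fibre therefore extends to a trivializing section $g$ over some $V$.

Multiplication by $g$ gives isomorphisms $\pi_*\cB_{\nu-h}\to\pi_*\cB_\nu\to\pi_*\cB_{\nu+h}$ over $V$. They induce biregular maps
$$
\Gamma_-:\Sigma_{\nu,\nu-h}|_V\to Q(\nu)|_V,\qquad \Gamma_+:Q(\nu)|_V\to\Sigma_{\nu,\nu+h}|_V,
$$
which commute with the maps from $E$. In particular, $E$ is embedded, and $\Gamma_\pm$ preserve $S$. They are given by $y\equiv gy_-$ and $y_+\equiv g\wt y$ modulo $x$, so that $y\wt y\equiv y_-y_+$. Comparing \eqref{QRT} with \eqref{P}, we obtain
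$$
\wt i_1=\Gamma_+\circ i_1\circ\Gamma_-\quad\text{over }V.
$$

The blow-up of $Q(\nu)$ at the eight base points is a relatively minimal elliptic surface, on which $i_1$ is an automorphism (see \cite{D}). Hence $\wt i_1$ lifts to an isomorphism over each $V$, and so globally.

Finally, $\Gamma_\pm$ match the components of the fibres over $\bbP^1$, together with their expressions in the standard bases. These components and the canonical class span the Picard lattice over $\mathbb Q$. So the two matrices coincide. $\blacksquare$
\medskip

If the $S_i$ are distinct and no two lie on a common generator, the proof gives the patterns
$$
\{x=x(S_i)\}\ \xrightarrow{\ \wt i_1\ }\ S_i\ \xrightarrow{\ \wt i_2\ }\ \{y=y(S_i)\},\qquad i=1,\ldots,8.
$$
On $\Sigma_{\nu,\nu\pm h}$ we have $\cO(2,2)|_E(-S)\cong\cT_{\mp2h}$. So the eight points support a pencil of biquadratic curves there only if $\cT_{2h}$ is trivial.

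\section{From a pencil of type (i) to the elliptic Painlev\'e equation}
\label{sect ell}

\paragraph{2D QRT map.}
Let $E=\bbC/\Lambda$, with Weierstrass functions $\wp$ and $\sigma$. Denote by $\Theta_d(c)$ the $d$-dimensional space of entire functions with the quasi-periodicity of $\prod_{j=1}^d\sigma(u-c_j)$, where $\sum c_j=c$. Every $v\in\Theta_2(\ka)$ satisfies $v(\ka-u)=v(u)$.

Embed $E$ in $\bbP^1\times\bbP^1$ by $\Theta_2(\nu)$ and $\Theta_2(-\nu)$. Eight points $u_i$ support a pencil of biquadratic curves if their sum vanishes, and then
$$
U(u)=\prod_{i=1}^8\sigma(u-u_i),\qquad \sum_{i=1}^8u_i=0.
$$
The scheme $D_x$ consists of two points $t$ and $\nu-t$. Thus \eqref{QRT} for $i_1$ reads
$$
\frac{y(t)\,\wt y(t)}{y(\nu-t)\,\wt y(\nu-t)}=\frac{U(t)}{U(\nu-t)},\qquad x(t)=0.
$$

\paragraph{3D Painlev\'e map.}
Up to a projective transformation, the base curve of any pencil of type (i) is $u\mapsto[\wp(u):\wp'(u):\wp(u)^2:1]$, and the pencil is
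$$
Q_\lambda=X_2^2-4X_1X_3+g_2X_1X_4+g_3X_4^2-4\lambda(X_1^2-X_3X_4).
$$
For $\lambda=\wp(\nu)$ we have
$$
Q_\lambda=X_2^2-\wp'(\nu)^2X_4^2-(X_1-\lambda X_4)\big(4X_3+4\lambda X_1+(4\lambda^2-g_2)X_4\big).
$$
Hence pencil-adapted coordinates are
$$
\mathsf x=\frac{X_2+\wp'(\nu)X_4}{X_1-\wp(\nu)X_4},\qquad \mathsf y=\frac{X_2-\wp'(\nu)X_4}{X_1-\wp(\nu)X_4}.
$$
On $E$ they restrict to $f_\nu(u)$ and $f_{-\nu}(u)$, where
$$
f_\ka(u)=\frac{\wp'(u)+\wp'(\ka)}{\wp(u)-\wp(\ka)}
$$
has poles at $0$ and $\ka$. So $H^0(\cA_\nu)=\Theta_2(\nu)$, $H^0(\cB_\nu)=\Theta_2(-\nu)$, and $p'=p+h$. For example, one can take the centres
$$
p=[0:0:1:0],\qquad p'=[\wp(h):\wp'(h):\wp(h)^2:1].
$$
The value $\wh\lambda=\wp(\nu+h)$ is rational in $\wp(\nu)$ and $\wp'(\nu)$. Thus $L_p$ and $L_{p'}$ are birational maps of the double cover of $\bbP^3$ used in \cite{AS}.

\begin{theorem}\label{th ell}
Let the pencil be of type {\rm(i)}, and let $p$ and $p+h$ be different from the $u_i$. Then $L_p$ and $L_{p+h}$ fix all the points $S_i$. Put $\ka_m=(-1)^{m+1}\nu_m$, and let $\mathsf v_m$ be the pencil-adapted coordinate of $v_m$. The 3D Painlev\'e map of the pair $L_p$, $L_{p+h}$ is given by
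\begin{equation}\label{eP}
\prod_{j=m\pm1}\frac{\mathsf v_j-f_{\ka_j}(t)}{\mathsf v_j-f_{\ka_j}(\ka_m-t)}=\frac{U_m(t)}{U_m(\ka_m-t)},\qquad \mathsf v_m=f_{\ka_m}(t),
\end{equation}
where $U_m(u)=U(u)\big/\big(\sigma(u)^2\sigma(u-\ka_{m-1})\sigma(u-\ka_{m+1})\big)$.
\end{theorem}
{\bf Proof.} The exceptional plane in Theorem \ref{th L}(a) meets $E$ only at $p$ and $\pm(\nu+h)-p$. For general $\nu$, none of these points is a $u_i$. The same holds for $p+h$. Evaluating \eqref{P} at the two zeros of $v_m\in\Theta_2(\ka_m)$ gives
\begin{equation}\label{ePtheta}
\frac{v_{m-1}(t)\,v_{m+1}(t)}{v_{m-1}(\ka_m-t)\,v_{m+1}(\ka_m-t)}=\frac{U(t)}{U(\ka_m-t)},\qquad v_m(t)=0.
\end{equation}
It remains to substitute $v_j(u)=\sigma(u)\sigma(u-\ka_j)\big(\mathsf v_j-f_{\ka_j}(u)\big)$. $\blacksquare$

\paragraph{Relation to the elliptic Painlev\'e equation.}
Equation \eqref{ePtheta} is the elliptic Painlev\'e equation of surface type $A_0^{(1)}$, in the form of \cite[Theorem 1]{NTY} and \cite{KNY}, written additively and with the $u_i$ kept fixed. Its step is $2\ka_{2n-1}+2\ka_{2n}-\sum u_i=-2h$. The condition $\sum u_i=0$ can always be achieved by a shift of $u$, while $\nu$ and $h$ are free. So we obtain the equation with generic parameters.

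The translations $u\mapsto u\pm\delta/2$ identify $\Sigma_{\nu,\nu+h}$ and $\Sigma_{\nu+h,\nu}$, respectively, with $Q(\nu+\delta)$. As in \cite{AS}, the Painlev\'e variables therefore live on the quadrics with half-integer indices. The singular points $u_i\pm\delta/2$ do not move in $\bbP^3$.

\section{Necessity of two deformation maps}
\label{sect nogo}

Let the pencil be of type (i), with distinct $S_i$. The scheme of \cite{AS} asks for one family of birational maps $L:Q(\nu)\dashrightarrow Q(\nu+h)$ with the following properties for general $\nu$.
\begin{itemize}
\item[(A)] $L$ induces an automorphism of $E$ that fixes the eight points $S_i$.
\item[(B)] $L$ admits both factorizations \eqref{fact}.
\item[(C)] $R_1\circ i_1\circ L_1$ and $R_2\circ i_2\circ L_2$ have the same singularities as $i_1$ and $i_2$: their base points are the eight simple points $S_i$, and no others.
\end{itemize}
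We make no assumption on the degree of $L$ or on its dependence on $\nu$.

\begin{theorem}\label{th nogo}
If none of $2h$, $3h$, $5h$ lies in $\Lambda$, then no map $L$ satisfies {\rm(A)--(C)}.
\end{theorem}
{\bf Proof.} A non-trivial automorphism of $E$ has at most four fixed points, so $L$ is the identity on $E$. We compute in $\bbC/\Lambda$, write effective divisors as lists of points, and put $\wh\nu=\nu+h$. We choose $\nu$ so that no non-zero multiple of it lies in $\mathbb Zh+\Lambda$.

\smallskip
{\em Step 1: cancellation of base points.}
Let $s(u)=\nu-u$. Consider a birational map $(x,y)\mapsto(x,y')$ from $\Sigma_{\nu,\alpha}$ to $\Sigma_{\nu,\alpha'}$ that induces $\iota\in\{{\rm id},s\}$ on $E$. The curves $y'={\rm const}$ form a pencil of some bidegree $(b,1)$, with smooth general member. Their equations restrict to $E$ as $\theta\cdot(y'\circ\iota)$, where $\theta$ is a fixed theta function of order $2b$. Restricting an equation to the generator $x$ shows that the map is given by
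\begin{equation}\label{theta}
\theta\cdot(y'\circ\iota)\equiv y\,z^b\pmod x.
\end{equation}
The pencil has self-intersection $2b$. So its base points are exactly the zeros of $\theta$, a multiple zero giving infinitely near points along $E$. We call ${\rm div}\,\theta$ the base divisor. It contains no divisor $D_x$, since a general curve of the pencil meets each generator $x$ only once.

For $R_1\circ i_1\circ L_1:y_-\mapsto y_+$, condition (C) gives $\theta=U$, so that $U\cdot(y_+\circ s)\equiv y_-z^4$. Multiplying by $y_+$ and using $y_+\cdot(y_+\circ s)\equiv z^2$, we get $y_-y_+z^2\equiv U$.

On the other hand, let $\theta$ and $\check\theta$, of orders $2b$ and $2\check b$, belong to the maps $R_1$ and $L_1^{-1}$ defined on $Q(\nu)$. Then \eqref{theta} and \eqref{QRT} give $\theta\check\theta\,y_-y_+z^2\equiv Uz^{b+\check b}$. Hence $\theta\check\theta\equiv z^{b+\check b}$ for general $x$, which means that ${\rm div}\,\theta+{\rm div}\,\check\theta$ is a sum of divisors $D_x$. Neither summand contains such a divisor, so ${\rm div}\,\theta=s({\rm div}\,\check\theta)$. The same argument applies to the other ruling.

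For $L:Q(\nu)\dashrightarrow Q(\wh\nu)$, let $Z_1$, $Z_2$ be the base divisors of the pencils $\wh x={\rm const}$, $\wh y={\rm const}$ on $Q(\nu)$. Let $\check Z_1$, $\check Z_2$ be those of the pencils $x={\rm const}$, $y={\rm const}$ on $Q(\wh\nu)$. A superscript $+$ denotes the replacement of $\nu$ by $\wh\nu$. We have proved
\begin{equation}\label{cancel}
Z_1^+=-\wh\nu-\check Z_1,\qquad Z_2^+=\wh\nu-\check Z_2.
\end{equation}

\smallskip
{\em Step 2: the degree of $L$.}
Let $\deg Z_1=2a$ and $\deg Z_2=2b$. The sums of their points are $-a\nu-h$ and $b\nu+h$. Since $h\ne0$, we have $a,b\ge1$.

Let $H_1$, $H_2$ be the classes of $x={\rm const}$, $y={\rm const}$. After blowing up both base divisors, the two pencils have the classes
$$
\wh H_1=H_1+aH_2-\sum_{Z_1}e_j,\qquad \wh H_2=H_2+bH_1-\sum_{Z_2}e_j,
$$
where the $e_j$ are the exceptional classes. The condition $\wh H_1\cdot\wh H_2=1$ says that $Z_1$ and $Z_2$ have exactly $ab$ points in common. Hence $ab\le2\min(a,b)$, so $a,b\le2$.

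If $a=b=2$, then $Z_1=Z_2$ and $4\nu+2h=0$, which is excluded. By the symmetry $u\mapsto-u$, which interchanges the rulings, it remains to treat $(a,b)=(1,1)$ and $(2,1)$.

\smallskip
{\em Step 3: the case $(1,1)$.}
Here $Z_1=\{p,-\wh\nu-p\}$ and $Z_2=\{p,\wh\nu-p\}$, where $p$ may depend on $\nu$. Comparing \eqref{theta} with \eqref{cong}, we see that $L=L_p$. By \eqref{span}, $\check Z_1=\{p,-\nu-p\}$ and $\check Z_2=\{p,\nu-p\}$. Now \eqref{cancel} gives
$$
Z_1^+=\{-\wh\nu-p,\ p-h\},\qquad Z_2^+=\{\wh\nu-p,\ p+h\}.
$$
These divisors have one common point $p^+$. Since $2h\ne0$ and $2\wh\nu\ne0$, either $p-h=\wh\nu-p$ or $p+h=-\wh\nu-p$. Thus
$$
2p=\pm(\nu+2h),\qquad 2p^+=\pm\nu.
$$
The first formula, applied at $\wh\nu$, gives $2p^+=\pm(\nu+3h)$. This forces $3h=0$.

\smallskip
{\em Step 4: the case $(2,1)$.}
Here $Z_2=\{p_1,p_2\}$ and $Z_1=\{p_1,p_2,p_3,p_4\}$, with
$$
p_1+p_2=\nu+h,\qquad p_3+p_4=-3\nu-2h.
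$$
The four classes
$$
\wh e_j=H_2-e_j\quad(j=1,2),\qquad \wh e_j=H_1+H_2-e_1-e_2-e_j\quad(j=3,4)
$$
are orthogonal to $\wh H_1$, to $\wh H_2$ and to each other. They have square $-1$ and degree $1$ on $E$. So they are the exceptional classes over $Q(\wh\nu)$. Restricted to $E$, they give the points $-\nu-p_1$, $-\nu-p_2$, $-\wh\nu-p_3$, $-\wh\nu-p_4$. Moreover,
$$
H_1=\wh H_1+2\wh H_2-\wh e_1-\wh e_2-\wh e_3-\wh e_4,\qquad H_2=\wh H_1+\wh H_2-\wh e_3-\wh e_4.
$$
Thus $\check Z_1$ consists of all four points, and $\check Z_2$ of the last two. By \eqref{cancel},
$$
Z_1^+=\{p_1-h,\ p_2-h,\ p_3,\ p_4\},\qquad Z_2^+=\{2\wh\nu+p_3,\ 2\wh\nu+p_4\}.
$$
By Step 2 at $\wh\nu$, the divisor $Z_2^+$ is contained in $Z_1^+$. Its sum is $\nu+2h$. It is not $\{p_1-h,p_2-h\}$, since $3h\ne0$, and it is not $\{p_3,p_4\}$, since $4\wh\nu\ne0$. After relabelling, $Z_2^+=\{p_1-h,p_3\}$.

As $2\wh\nu\ne0$, it follows that $p_3=2\wh\nu+p_4$. Together with the three sums, this yields
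$$
2p_3=-\nu,\qquad 2p_1=3\nu+6h,\qquad 2p_2=-\nu-4h.
$$
The last two formulas, applied at $\wh\nu$, show that the doubles of the points of $Z_2^+$ are $3\nu+9h$ and $-\nu-5h$. But $p_3\in Z_2^+$ has double $-\nu$. This forces $5h=0$. $\blacksquare$

\section{Isomonodromy and the pencil $\{P_\mu\}$}
\label{sect Lax}

We return to a pencil of arbitrary type. Let $(v_m)$ be a general solution of \eqref{P}, and let the $z_m$ be general sections of $\cL_m$.

\paragraph{The Lax matrix.}
For even $m$, equation \eqref{P} says that, after rescaling $v_{m+1}$, there is a section $b_m$ of $\cL_{m-1}\cL_m\cL_{m+1}$ such that
\begin{equation}\label{B}
B_m=\begin{pmatrix}v_{m-1}z_m&b_m\\ v_m&v_{m+1}z_m\end{pmatrix},\qquad \det B_m=U=P_\mu|_E.
\end{equation}

For $h=0$, the entries extend uniquely to forms on $Q(\nu)$, and the first column vanishes at the point $(v_{m-1},v_m)$. So $B_m$ is a determinantal representation of the curve $Q_\lambda\cap P_\mu$ through this point. For $h\ne0$, the same construction can be applied to the points $(x,v_m)$ and $(\wt x,v_m)$ of $Q(\nu_m)$ that are exchanged by $i_2$. It gives a determinantal representation $C_m$ of the curve $Q(\nu_m)\cap P_\mu$ through them.

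For type (i), say, the deformation maps turn $C_m$ into $B_m$ by row and column operations. Indeed, by \eqref{span} and \eqref{key} we have $v_{m-1}=gx+g'v_m$ and $v_{m+1}=g^{-1}\wt x+g''v_m$, where $g$ is proportional to $\eta_{\nu_m}(p')/\eta_{\nu_{m-1}}(p')$ and $g',g''$ are meromorphic. Comparing three entries and the determinant gives
$$
B_m=\begin{pmatrix}g&g'z_m\\0&1\end{pmatrix}C_m|_E\begin{pmatrix}1&g''z_m\\0&g^{-1}\end{pmatrix}.
$$

\paragraph{The linear problem.}
Let $K$ be the ring of rational functions on the part of $E$ that remains after removing any generators of the first ruling. Put $\psi_j=v_j/z_j\in K$. For odd $k$, the ring $K$ is a quadratic algebra over the field $K_k=\bbC(\psi_k)$. Explicitly, $K=\bbC(\mathsf x)[\mathsf y]/(\varphi)$, where $\varphi$ is the equation of $E$ on $Q(\nu_k)$.

Let $s_k$ be the conjugation of $K$ over $K_k$, regarded as a map of the curve. It exchanges the two points of $E$ on a generator. Trivializing each $\cL_j$ by $z_j$, we regard $B_m$ as an element of $GL_2(K)$, with first column $(\psi_{m-1},\psi_m)^{\rm T}$ and second row $(\psi_m,\psi_{m+1})$. We set
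$$
A_m=(B_m\circ s_{m-1})^{-1}B_m\qquad(m\text{ even}).
$$

\begin{theorem}\label{th Lax}
Let the pencil be of any of the thirteen types, and let $k$ be odd.
\begin{itemize}
\item[{\rm(a)}] The shift $\tau=s_k\circ s_{k-2}$ does not depend on $k$.
\item[{\rm(b)}] There is an upper triangular matrix $T_k\in GL_2(K_{k+2})$ such that $N_k=B_{k+1}T_k\,(B_{k-1}\circ s_k)$ is $s_k$-invariant in $PGL_2(K)$.
\item[{\rm(c)}] With $M_k=T_k\,(B_{k-1}\circ s_k)$, we have in $PGL_2(K)$
\begin{equation}\label{Laxeq}
A_{k+1}M_k=(M_k\circ\tau)\,A_{k-1}.
\end{equation}
This is the compatibility condition of the Lax pair
$$
\Psi_m\circ\tau=A_m\Psi_m,\qquad \Psi_{m+2}=M_{m+1}\Psi_m.
$$
\end{itemize}
For type {\rm(i)}, $\tau(u)=u+2h$. If the entries of $B_m$ are taken as theta functions, then {\rm(b)} and {\rm(c)} hold without scalar factors, for a matrix $T_k$ with constant diagonal and off-diagonal entry in $\Theta_2(\ka_{k+2})$. Conversely, given \eqref{B}, the existence of such a $T_k$ implies \eqref{P} for $m=k$.
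\end{theorem}
{\bf Proof.} Part (c) follows from (a) and (b). The left-hand side of \eqref{Laxeq} equals
$$
(B_{k+1}\circ s_k)^{-1}N_k=M_k\circ s_k=(T_k\circ s_k)B_{k-1}.
$$
Since $\tau=s_{k+2}\circ s_k=s_k\circ s_{k-2}$, we have $M_k\circ\tau=(T_k\circ s_k)(B_{k-1}\circ s_{k-2})$. So the right-hand side is the same. From now on we write $f^*=f\circ s_k$.

\smallskip
{\em Step 1: type {\rm(i)}.}
Here $s_k(u)=\ka_k-u$, which gives (a). Write $v_\pm$, $z_\pm$ for $v_{k\pm1}$, $z_{k\pm1}$, and let $\omega(u)=\sigma(2u-\ka_k)\in\Theta_4(2\ka_k)$. An element $f\in\Theta_{2j}(j\ka_k)$ with $f^*=-f$ is divisible by $\omega$. Therefore
\begin{equation}\label{wr}
z_\pm v_\pm^*-z_\pm^*v_\pm=w_\pm\,\omega
\end{equation}
with constants $w_\pm$. They are non-zero by \eqref{res}.

For a general solution, the zeros of $v_+$, $v_-^*$, $v_k$ and $\omega$ are simple and distinct. (By Theorem \ref{th conf}, $v_+$ has degree four in $v_k$, so $(v_-,v_+)$ is a general pair.) The function $Uv_-^*v_+^*-U^*v_-v_+\in\Theta_{12}(6\ka_k)$ is anti-invariant, and by \eqref{ePtheta} it vanishes at the zeros of $v_k$. Hence
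\begin{equation}\label{G}
Uv_-^*v_+^*-U^*v_-v_+=v_k\,\omega\,G,\qquad G=G^*\in\Theta_6(3\ka_k).
\end{equation}

At a zero of $v_+$ we have $U=v_kv_{k+2}z_+^2$ and $w_+\omega=z_+v_+^*$, so that $G=w_+v_{k+2}z_+v_-^*\ne0$. At a zero of $v_-^*$ we have $U^*=v_{k-2}^*v_k(z_-^*)^2$ and $w_-\omega=-z_-^*v_-$, so that $G=w_-v_{k-2}^*z_-^*v_+$. Consequently,
$$
G=w_+v_{k+2}z_+v_-^*+w_-v_{k-2}^*z_-^*v_++r\,v_+v_-^*
$$
with $r\in\Theta_2(\ka_k+\ka_{k-1}-\ka_{k+1})=\Theta_2(\ka_{k+2})$. Set
$$
T=\begin{pmatrix}w_-&r\\0&w_+\end{pmatrix},\qquad N=B_{k+1}TB_{k-1}^*.
$$
The formula for $G$ says that $N_{21}=G$, which is invariant. Multiplying $N$ by the adjugate of $B_{k+1}$ on the left, and by that of $B_{k-1}^*$ on the right, gives
\begin{equation}\label{Ndiag}
v_+N_{11}=v_kz_+N_{21}-w_+Uv_-^*,\qquad v_-^*N_{22}=v_kz_-^*N_{21}-w_-U^*v_+.
\end{equation}
With \eqref{wr} and \eqref{G}, it follows that
\begin{align*}
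v_+v_+^*(N_{11}-N_{11}^*)&=w_+\big(v_k\omega G-Uv_-^*v_+^*+U^*v_-v_+\big)=0,\\
v_-v_-^*(N_{22}-N_{22}^*)&=w_-\big(-v_k\omega G+Uv_-^*v_+^*-U^*v_-v_+\big)=0.
\end{align*}
Finally, $\det N=w_+w_-UU^*$ is invariant and $N_{21}\ne0$, so $N_{12}$ is invariant. Thus $N^*=N$.

Conversely, the first identity in \eqref{Ndiag} holds for any $T$ of the above shape. If $N_{11}$ is invariant, then $Uv_-^*/v_+$ takes equal values at the two zeros of $v_k$. This is \eqref{ePtheta} for $m=k$.

When the bundles are trivialized by the $z_j$, the matrix $T$ is replaced by
$$
\begin{pmatrix}w_-z_{k-2}^*/z_{k+2}&r/z_{k+2}\\0&w_+\end{pmatrix}.
$$
Since $z_{k-2}^*\in\Theta_2(\ka_{k+2})$, its entries are polynomials of degree at most one in $\psi_{k+2}$. This proves (b) for type (i).

\smallskip
{\em Step 2: the other types.}
Keep $Q(\nu_k)$ fixed. Vary $Q_\infty$, $P_0$, the pencil parameter of $Q(\nu_{k+1})$, and the generators $v_k$, $v_{k+1}$. General values of these data are of type (i) and are covered by Step 1.

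The bundles $\cL_k$ and $\cL_{k+1}$ extend over this flat family of base curves, and by \eqref{Lrec} so do all the $\cL_j$. Since $H^1(\cL_j)=0$, their sections extend holomorphically. The sections $v_{k-2}$, $v_{k-1}$, $v_{k+2}$ and $b_{k\pm1}$ solve linear equations that are non-degenerate by \eqref{res}, so they are holomorphic in the data. Write elements of $K$ as $f_0(\mathsf x)+f_1(\mathsf x)\mathsf y$. Near a general value of $\mathsf x$, the coefficients of $\psi_j$, of $B_{k\pm1}$ and of the conjugation $s_k$ are holomorphic in the data. We pass to the limit along a sequence of general data.

For type (i), the four functions $1$, $\psi_{k+2}$, $\psi_{k-2}^*$, $\psi_{k+2}\psi_{k-2}^*$ are linearly dependent over $\bbC$. This persists in the limit, so $\psi_{k-2}^*$ is a M\"obius function of $\psi_{k+2}$. Thus $s_k$ carries $K_{k-2}$ onto $K_{k+2}$, and $s_k\circ s_{k-2}\circ s_k=s_{k+2}$. This is (a).

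Normalize the constant coefficients of $T$ to form a unit vector, and pass to a convergent subsequence. We obtain a non-zero upper triangular matrix $T$ over the field $K_{k+2}$. Any two constant linear combinations $n,n'$ of the entries of $N=B_{k+1}TB_{k-1}^*$ satisfy
\begin{equation}\label{nn}
n^*n'=n\,(n')^*.
\end{equation}
It remains to show that $T$ is invertible.

Suppose that $T_{22}=0$. Then $N$ is the product of the column $(\psi_k,\psi_{k+1})^{\rm T}$ and a row whose entries generate the unit ideal of $K$. Some constant combination $\rho$ of these entries is a unit. Taking $n=\psi_k\rho$ and $n'=\psi_{k+1}\rho$ in \eqref{nn}, we get $\psi_{k+1}^*=\psi_{k+1}$. So $\psi_{k+1}\in K_k$, which contradicts \eqref{res}. If $T_{11}=0$, then $N$ is a column times the row $(\psi_{k-1}^*,\psi_k)$. The same argument gives $\psi_{k-1}\in K_k$, again a contradiction.

So $T$ and $N$ are invertible. Choosing a unit $n$ in \eqref{nn}, we find $N^*=(n^*/n)N$. This is (b). $\blacksquare$
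\medskip

As in \cite{OR}, isomonodromy means here that all the equations $\Psi\circ\tau=A_m\Psi$ are gauge equivalent. If $K$ is not reduced, $\tau$ is the identity modulo nilpotents, and these equations are differential equations.

\section{Conclusions}

The pencil-of-quadrics construction works for every type of pencil, including the elliptic one, provided two deformation maps are allowed. They coincide when the centre of projection is a singular point of the base curve, which is why one map was enough in \cite{AS}. For a smooth base curve and a generic step they must differ. The pencil $\{P_\mu\}$ supplies the spectral curves of the QRT map and, after deformation, the determinant of the Lax matrix.

We have not determined which single deformation maps exist for the torsion steps excluded in Theorem \ref{th nogo}. For the degenerate types, the Lax pair has been established in projective form, that is, up to scalar factors.

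\end{document}
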